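\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\KMS}{\operatorname{KMS}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\pmin}{P_{\operatorname{inf}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tilings and the KMS positivity condition]{Tilings of right LCM monoids and reduction of the KMS positivity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

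\begin{abstract}
We give short proofs of the theorems of Gazdag, Laca and Larsen that reduce the positivity condition for KMS states of Nica-Toeplitz algebras to inequalities indexed by atoms, or by a minimal subset of the monoid. Each reduction is read off from a partition of the monoid. For Artin monoids of finite type the partition is by greatest common divisor with a fixed element. It expresses every inequality explicitly as a sum of induced atomic ones, with no recursion and no tree. The same formula proves the reduction for all Artin monoids of type FC. We also show that the reduction fails in type $\widetilde A_2$.
\end{abstract}

\maketitle

\section{Introduction}

The equilibrium states of a quasi-free dynamics on a Pimsner algebra are governed by the traces of its coefficient algebra and by the way these induce through the correspondence \cite{LN04}. Afsar, Larsen and Neshveyev \cite{ALN} carried this principle over to product systems over quasi-lattice orders, and Gazdag, Laca and Larsen \cite{GLL} to right LCM monoids.

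Let $X=\{X_p\}_{p\in P}$ be a compactly aligned product system with $X_e=A$, let $N:P\to(0,\infty)$ be a homomorphism and let $\beta\in\R$. For a trace $\tau$ on $A$, write $T_p\tau$ for $N(p)^{-\beta}$ times the trace induced from $\tau$ through $X_p$, and put $T_\infty\tau=0$. By \cite[Theorem 5.1]{ALN} and \cite[Theorem 3.5]{GLL}, the gauge-invariant $\KMS_\beta$-states of the Nica-Toeplitz algebra $\NT(X)$ correspond to the tracial states $\tau$ such that
\begin{equation}\label{eq:full}
Z(J):=\sum_{K\subset J}(-1)^{|K|}\,T_{\vee K}\tau\ \geq\ 0\qquad\text{for all finite }J\subset P.
\end{equation}
This is usually an infinite system. One would like to replace it by
\begin{equation}\label{eq:atomic}
Z(J)\geq 0\qquad\text{for all finite }J\subset P_a,
\end{equation}
where $P_a$ is the set of atoms. When the two conditions are always equivalent, one says that \emph{reduction to atoms} holds for $P$.

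Reduction to atoms was established for right-angled Artin monoids in \cite[Theorem 9.1]{ALN}. The main theorem of \cite{GLL}, Theorem 4.8 there, gives it for every Noetherian right LCM monoid in which certain binary trees of lists are finite. It is proved through a recursion for the signed sums $Z(J)$, adapted from B.~Li's work on regular dilations \cite{Li}. An analysis of infinite branches then yields the principal application, to directed monoids and so to Artin monoids of finite type \cite[Proposition 4.10, Corollary 4.11]{GLL}. A second theorem, proved by a double induction, reduces \eqref{eq:full} to the subsets of a set $\pmin\supset P_a$ \cite[Theorem 5.5]{GLL}.

Here we prove all these statements in their full generality, using none of the lemmas of \cite{GLL}. The idea is clearest for an Artin monoid of finite type with generating set $S$. The trace $Z(J)$ is the measure of the set of elements having no left divisor in $J$. Put $d=\vee J$ and sort these elements $x$ by $p=\gcd(x,d)$. The condition $\gcd(x,d)=p$ says that $x=py$ and that $y$ is divisible by no generator $s$ with $ps\leq d$. Hence
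\begin{equation}\label{eq:formula}
Z(J)=\sum_{\substack{p\leq d\\ q\not\leq p\text{ for all }q\in J}} T_p\,Z\big(\{s\in S: ps\leq d\}\big),
\end{equation}
and \eqref{eq:atomic} makes every summand positive. Trees are needed neither here nor for general directed or right-angled monoids. When finiteness of the trees is itself the hypothesis, a single cut of a set into two pieces replaces Lemmas 4.2, 4.4, 4.6 and Proposition 4.7 of \cite{GLL}.

Several ingredients are borrowed. The trace-valued measure, and the strategy of proving positivity by disjoint decompositions, come from \cite[Sections 2 and 9]{ALN} and are also used in \cite[Sections 5 and 7]{GLL}. In the last of these, decompositions by atoms are found for the three-strand braid monoid by case analysis. The cut just mentioned is the set-theoretic form of the recursion of \cite{Li,GLL}, and it occurs in the proof of \cite[Lemma 5.4]{GLL}. Taking the largest divisor in a given family is the head construction of Garside theory \cite{Garside}. Closely related M\"obius inversions are applied to scalar measures on Artin monoids in \cite{AGJM}. What we add is the observation that, for a family closed under left divisors and right LCMs, the fibres of this construction are cut out by atoms, so that they solve the reduction problem directly.

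Section~\ref{sec:background} fixes notation, and Section~\ref{sec:measure} constructs the measure. The main result is Theorem~\ref{thm:main}. It is applied in Section~\ref{sec:atoms} to directed monoids and to Artin monoids of type FC. Section~\ref{sec:minimal} treats $\pmin$. In Section~\ref{sec:failure} we give a negative answer to the question, left open in \cite{GLL}, whether reduction to atoms holds for every Artin monoid.

\section{Background}\label{sec:background}

\subsection{Right LCM monoids}
Throughout, $P$ is a \emph{right LCM monoid}: it is left cancellative, and each intersection $pP\cap qP$ is empty or of the form $rP$. Its identity is $e$ and its group of invertible elements is $P^*$. We write $p\leq q$ if $q\in pP$, and $p<q$ if moreover $q\not\leq p$. The set of left divisors of $q$ is $\Div(q)=\{p:p\leq q\}$.

Set $\infty P=\emptyset$. For finite $K\subset P$ and $p,q\in P$, define $\vee K$ and $\partial_pq$ in $P\cup\{\infty\}$ by
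\[
(\vee K)P=\bigcap_{r\in K}rP,\qquad (\partial_pq)P=\{x\in P: px\in qP\}.
\]
Both are determined up to right multiplication by $P^*$. We take $\vee\emptyset=e$ and $\partial_p\infty=\infty$. Up to the same ambiguity,
\[
p\vee q=p\,\partial_pq,\qquad \partial_{pp'}q=\partial_{p'}\partial_pq.
\]

An \emph{atom} is a non-invertible element that is not a product of two non-invertible elements. We always assume that $P$ is \emph{Noetherian}, that is, proper left divisibility and proper right divisibility admit no infinite descending sequences. Only two standard consequences are needed \cite[Section II.2]{Garside}: every non-invertible element is a product of atoms, and no set $\Div(q)$ contains an infinite strictly increasing sequence. By the first, whenever $p<q$ there is an atom $s$ with $ps\leq q$.

\subsection{Artin monoids}
The Artin monoid of a Coxeter matrix $(m_{st})_{s,t\in S}$ is generated by $S$, with one relation $sts\cdots=tst\cdots$, of length $m_{st}$ on each side, for each pair $s\neq t$ with $m_{st}<\infty$. A subset $U\subset S$ is \emph{spherical} if it generates a finite subgroup of the Coxeter group, and the monoid is of \emph{finite type} if $S$ is spherical.

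We use the following classical facts \cite{BS72}, \cite[Section IX.1]{Garside}. An Artin monoid is a Noetherian right LCM monoid with $P^*=\{e\}$ and $P_a=S$. A finite set $U\subset S$ has a common right multiple exactly when it is spherical. In that case $\Div(\vee U)$ consists of the elements represented by words in $U$ that are reduced in the Coxeter group. A monoid of finite type is \emph{directed}: any two elements have a common right multiple.

\subsection{Tiles}
For finite $J\subset P\cup\{\infty\}$ let
\[
\Omega_J=P\setminus\bigcup_{q\in J}qP.
\]
The definition of $\partial_p$ gives
\begin{equation}\label{eq:shift}
pP\cap\Omega_J=p\,\Omega_{\partial_pJ}.
\end{equation}

\begin{defn}
Let $R\subset P$. An \emph{$R$-tile} is a set $p\Omega_K$ with $p\in P$ and $K\subset R$ finite. A set is \emph{$R$-tiled} if it is a finite, possibly empty, disjoint union of $R$-tiles. When $R=P_a$ we just say \emph{tile} and \emph{tiled}.
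\end{defn}

Finite disjoint unions and left translates of $R$-tiled sets are again $R$-tiled.

\section{Product systems and the measure of a trace}\label{sec:measure}

Fix a product system $\{X_p\}_{p\in P}$ of essential $C^*$-correspondences over $A=X_e$, a homomorphism $N:P\to(0,\infty)$, a number $\beta\in\R$ and a tracial state $\tau$ on $A$. For a finite positive trace $\rho$ on $A$ and $a\in A_+$, put
\[
(T_p\rho)(a)=N(p)^{-\beta}\Tr^p_\rho(a)=N(p)^{-\beta}\lim_k\sum_{\xi\in H_k}\rho(\langle\xi,a\xi\rangle),
\]
where the finite sets $H_k\subset X_p$ are such that the operators $\sum_{\xi\in H_k}\theta_{\xi,\xi}$ form an approximate unit for the compact operators on $X_p$. By \cite[Theorem 1.1, Proposition 1.2]{LN04}, $T_p\rho$ is a possibly infinite positive trace, and $T_{pq}\rho=T_pT_q\rho$ whenever $T_q\rho$ is finite. The formula shows that $T_p$ is additive, positively homogeneous and monotone.

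\begin{rem}\label{rem:units}
If $P^*\neq\{e\}$, then $Z(J)$ is independent of the choice of right LCMs only when
\[
T_u\tau=\tau\qquad\text{for all }u\in P^*.
\]
We therefore regard this equality as part of each positivity condition. It is in force in \cite{GLL} too, through Lemma 3.1 there, and it is implied by the inequalities $T_u\tau\leq\tau$ and $T_{u^{-1}}\tau\leq\tau$ in \eqref{eq:full}. We state it explicitly because it can fail for an arbitrary trace, for instance when $P=\Z$ and $X$ comes from an automorphism of $A$.
\end{rem}

Let $\Bc_P$ be the algebra of subsets of $P$ generated by the sets $pP$. Let $V$ be the real span of the positive traces dominated by a multiple of $\tau$.

\begin{lem}\textup{(cf. \cite[Sections 2 and 9]{ALN})}\label{lem:measure}
Suppose that $\tau$ satisfies \eqref{eq:atomic}. Then the $T_p$ define positive linear operators on $V$, and there is a finitely additive map $\mu:\Bc_P\to V$ such that
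\[
\mu(\Omega_J)=Z(J),\qquad \mu(pE)=T_p\,\mu(E)
\]
for all finite $J\subset P$, $p\in P$ and $E\in\Bc_P$.
\end{lem}

\begin{proof}
The set of $p$ with $T_p\tau\leq\tau$ is closed under products. It contains $P^*$, and it contains $P_a$ by \eqref{eq:atomic} for singletons. So it is all of $P$. Thus each $T_p$ preserves the positive cone of $V$ and extends linearly to $V$.

The characteristic functions of distinct ideals $pP$ are linearly independent: evaluate a linear relation at a generator of an ideal that is maximal among those occurring. Hence $1_{pP}\mapsto T_p\tau$ extends to a linear map $L$ on their real span. This span is a unital algebra, since $1_{pP}1_{qP}=1_{(p\vee q)P}$, so we may put $\mu(E)=L(1_E)$ for $E\in\Bc_P$. Expanding $1_{\Omega_J}=\prod_{q\in J}(1-1_{qP})$ gives the first identity. Left translation by $p$ acts linearly on functions and sends $1_E$ to $1_{pE}$. Since $L(1_{pqP})=T_pL(1_{qP})$ for all $q$, the second identity follows.
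\end{proof}

Consequently, under \eqref{eq:atomic},
\begin{equation}\label{eq:transfer}
\Omega_J=\bigsqcup_{i=1}^n p_i\Omega_{K_i}\qquad\Longrightarrow\qquad Z(J)=\sum_{i=1}^n T_{p_i}Z(K_i).
\end{equation}
In particular $Z(J)\geq0$ whenever $\Omega_J$ is tiled. The remaining work concerns subsets of $P$ only.

\section{Reduction of the positivity condition to atoms}\label{sec:atoms}

\subsection{Constructing tilings}
Call a nonempty set $D\subset P$ \emph{closed} if it contains all left divisors of its elements, and contains $p\vee q$ whenever $p,q\in D$ and $p\vee q\neq\infty$. The first proposition covers all our applications to Artin monoids.

\begin{prop}\label{prop:finite}
Suppose that $P^*=\{e\}$ and that $D$ is a finite closed set. For $p\in D$ put $K_p=\{s\in P_a: ps\in D\}$. Then for every $J\subset D$,
\[
\Omega_J=\bigsqcup_{p\in D\cap\Omega_J}p\,\Omega_{K_p}.
\]
\end{prop}

\begin{proof}
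For $x\in P$, the element $h(x)=\vee(D\cap\Div(x))$ is the largest element of $D$ dividing $x$. Let $p\in D$. If $p\leq x$, then $p\leq h(x)$, and $p<h(x)$ holds exactly when $ps\leq x$ for some $s\in K_p$. Thus $h^{-1}(p)=p\Omega_{K_p}$. An element of $J$ divides $x$ if and only if it divides $h(x)$, so $\Omega_J=h^{-1}(D\cap\Omega_J)$.
\end{proof}

Finiteness of $D$ can be relaxed to a chain condition, and invertible elements allowed, at the price of the explicit formula.

\begin{prop}\label{prop:acc}
If $D$ is closed and contains no infinite strictly increasing sequence, then $\Omega_J$ is tiled for every finite $J\subset D$.
\end{prop}

\begin{proof}
We show that $pP\cap\Omega_J$ is tiled for all $p\in D$ and all finite $J\subset D$. If not, take a counterexample $(p,J)$ with $p$ maximal. Replacing each $q\in J$ by $p\vee q$ and discarding $\infty$ does not change $pP\cap\Omega_J$. As this set is nonempty, we may therefore assume that $J=\{q_1,\dots,q_n\}$ with $p<q_i$ for all $i$. Choose atoms $s_i$ with $ps_i\leq q_i$. Sorting elements by the first $ps_i$ that divides them, if any, gives
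\[
pP\cap\Omega_J=p\,\Omega_{\{s_1,\dots,s_n\}}\ \sqcup\ \bigsqcup_{i=1}^n\big(ps_iP\cap\Omega_{J\cup\{ps_1,\dots,ps_{i-1}\}}\big).
\]
The first piece is a tile. The others are tiled by maximality, because $p<ps_i\in D$. This is a contradiction.
\end{proof}

Next we recall the trees of \cite[Section 4]{GLL}. A \emph{list} is a finite sequence $\lambda$ in $P\cup\{\infty\}$, and $\Omega_\lambda$ means $\Omega_J$ for its set $J$ of entries. A list is a \emph{leaf} if it has an invertible entry or if all its entries lie in $P_a\cup\{\infty\}$. Otherwise one writes its first entry outside $P_a\cup\{\infty\}$ as $sq$ with $s$ an atom, and gives $\lambda$ two children. The child $\lambda_1$ is obtained by replacing that entry by $s$, and $\lambda_2$ by applying $\partial_s$ to every entry. Repeating this produces the \emph{tree of $\lambda$}.

\begin{prop}\label{prop:tree}
If the tree of $\lambda$ is finite, then $\Omega_\lambda$ is tiled.
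\end{prop}

\begin{proof}
For a leaf, $\Omega_\lambda$ is empty or a tile. Otherwise cut $\Omega_\lambda$ along $sP$. The part outside $sP$ is $\Omega_{\lambda_1}$, because $sqP\subset sP$. The part inside is $s\Omega_{\lambda_2}$, by \eqref{eq:shift}. So $\Omega_\lambda=\Omega_{\lambda_1}\sqcup s\Omega_{\lambda_2}$, and the claim follows by induction on the height of the tree.
\end{proof}

\begin{thm}\label{thm:main}
Let $P$ be a Noetherian right LCM monoid and let $X$, $N$, $\beta$, $\tau$ be as in Section~\ref{sec:measure}. Assume one of the following:
\begin{enumerate}
\item[(a)] the tree of every list is finite;
\item[(b)] every finite subset of $P$ lies in a closed set with no infinite strictly increasing sequence.
\end{enumerate}
Then $\tau$ satisfies \eqref{eq:full} if and only if it satisfies \eqref{eq:atomic}.
\end{thm}

\begin{proof}
Condition \eqref{eq:atomic} is part of \eqref{eq:full}. Conversely, $\Omega_J$ is tiled for every finite $J\subset P$ by Proposition~\ref{prop:tree} or~\ref{prop:acc}, so \eqref{eq:atomic} and \eqref{eq:transfer} give $Z(J)\geq0$.
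\end{proof}

Case (a) is \cite[Theorem 4.8]{GLL}. Together with the correspondence quoted in the introduction, the theorem shows that for cancellative $P$ and compactly aligned $X$ the gauge-invariant $\KMS_\beta$-states of $\NT(X)$ are parametrised by the tracial states satisfying \eqref{eq:atomic}.

\begin{rem}\label{rem:trees}
Although we do not need it, (b) implies (a), so the finiteness assertions of \cite[Propositions 4.10 and 4.12]{GLL} are recovered too. Take a set $D$ as in (b) containing the finite entries of the root. At a node $\lambda$, let $p$ be the product, in order, of the atoms used so far in passing to second children. By induction, $p$ and all finite $p\lambda(j)$ lie in $D$, since $ps\,\partial_s\lambda(j)=ps\vee p\lambda(j)$. Passing to a second child strictly increases $p$, while passing to a first child lowers the number of entries outside $P_a\cup\{\infty\}$. So no branch is infinite, and K\"onig's lemma applies.
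\end{rem}

\subsection{The directed case}

\begin{corollary}\label{cor:directed}
Reduction to atoms holds for every directed Noetherian right LCM monoid. In particular it holds for Artin monoids of finite type, and for these \eqref{eq:atomic} implies formula \eqref{eq:formula}.
\end{corollary}

\begin{proof}
A finite set $J$ lies in the closed set $D=\Div(\vee J)$, which has no infinite strictly increasing sequence. In an Artin monoid of finite type $D$ is finite, and Proposition~\ref{prop:finite} and \eqref{eq:transfer} give \eqref{eq:formula}.
\end{proof}

\begin{exmp}
In the braid monoid $\langle a,b\mid aba=bab\rangle^+$ take $J=\{ab,ba\}$, so that $\vee J=aba$. The tiling is $\Omega_J=\Omega_{\{a,b\}}\sqcup a\Omega_{\{b\}}\sqcup b\Omega_{\{a\}}$. If $T_a$ and $T_b$ are multiplication by a scalar $t$, then \eqref{eq:formula} reads $1-2t^2+t^3=(1-2t+t^3)+2t(1-t)$.
\end{exmp}

\subsection{Artin monoids of type FC}
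An Artin monoid is of \emph{type FC} if every finite $U\subset S$ with $m_{st}<\infty$ for all $s,t\in U$ is spherical. This class contains the right-angled and the finite-type monoids, and it is closed under free and direct products. The next lemma is essentially known in Garside theory, see \cite[Section 2.2]{AGJM} and \cite[Section 7]{Deh}. We include a proof.

\begin{lem}\label{lem:FC}
In an Artin monoid of type FC, every finite set lies in a finite closed set.
\end{lem}

\begin{proof}
Let $S_0$ be the finite set of generators occurring in the given elements. Let $\Sigma$ consist of the elements represented by reduced words whose letters form a spherical subset of $S_0$. This set is finite and contains $S_0\cup\{e\}$. It is stable under taking factors, and under the anti-automorphism that reverses words. The given set lies in $\Sigma^n=\{a_1\cdots a_n:a_i\in\Sigma\}$ for large $n$, so it suffices to show that $\Sigma^n$ is closed.

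Let $a,b\in\Sigma$ have sets of letters $U,U'$, and suppose that $ax=by$. If $m_{st}=\infty$ for some $s,t\in U\cup U'$, then we may assume $s\in U\setminus U'$ and $t\in U'\setminus U$. No defining relation changes which of $s,t$ appears first in a word. But $s$ appears first in $ax$ and $t$ appears first in $by$, which is absurd. Thus $U\cup U'$ is spherical and $a\vee b\leq\vee(U\cup U')$. It follows that $a\vee b$, and hence its factors $\partial_ab$ and $\partial_ba$, lie in $\Sigma$.

The identity $\partial_a(bq)=(\partial_ab)(\partial_{\partial_ba}\,q)$ now shows, by induction on $n$, that
\begin{equation}\label{eq:grid}
\partial_a\Sigma^n\subset\Sigma^n\cup\{\infty\}\qquad\text{for }a\in\Sigma.
\end{equation}
If $pr\in\Sigma^n$, then $p$ is a word in $S_0$, so $r=\partial_p(pr)\in\Sigma^n$ by \eqref{eq:grid}. Hence $\Sigma^n$ is stable under right divisors and, by reversal, under left divisors.

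Finally, let $p=ap'$ and $q=bq'$ have a common right multiple, where $a,b\in\Sigma$ and $p',q'\in\Sigma^{n-1}$. Put $c=a\vee b\in\Sigma$. The elements $\partial_cp=\partial_{\partial_ab}\,p'$ and $\partial_cq=\partial_{\partial_ba}\,q'$ lie in $\Sigma^{n-1}$ by \eqref{eq:grid}. So $p\vee q=c(\partial_cp\vee\partial_cq)\in\Sigma^n$, by induction on $n$.
\end{proof}

\begin{corollary}\label{cor:FC}
Reduction to atoms holds for all Artin monoids of type FC.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:FC}, Proposition~\ref{prop:finite} and \eqref{eq:transfer}.
\end{proof}

\section{Reduction to minimal elements}\label{sec:minimal}

Put
\[
\pmin=\{\partial_ps: p\in P,\ s\in P_a\}\setminus\{\infty\},
\]
allowing all choices of $\partial_ps$. Because $\partial_{p'}\partial_p=\partial_{pp'}$, each $\partial_p$ maps $\pmin$ into $\pmin\cup\{\infty\}$. When $P^*=\{e\}$, this is the smallest set that contains the atoms and is stable under $\partial_s$ for all atoms $s$. It is therefore the minimal set of \cite[Section 5]{GLL}, which originates in \cite{Li}. The following is \cite[Theorem 5.5]{GLL}, without the assumptions that $P$ embeds in a group and that $P^*$ is trivial.

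\begin{thm}\label{thm:minimal}
Let $P$ be a Noetherian right LCM monoid and let $X$, $N$, $\beta$, $\tau$ be as in Section~\ref{sec:measure}. Then $\tau$ satisfies \eqref{eq:full} if and only if $Z(K)\geq0$ for all finite $K\subset\pmin$.
\end{thm}

\begin{proof}
Since $P_a\subset\pmin$, by \eqref{eq:transfer} it is enough to show that every $\Omega_J$ is $\pmin$-tiled. Two $\pmin$-tiles $p\Omega_K$ and $q\Omega_L$ are disjoint if $p\vee q=\infty$. Otherwise write $p\vee q=px=qy$. Then \eqref{eq:shift} gives
\[
p\Omega_K\cap q\Omega_L=(p\vee q)\,\Omega_{\partial_xK\,\cup\,\partial_yL},
\]
which is again a $\pmin$-tile. So finite intersections of $\pmin$-tiled sets are $\pmin$-tiled. Now $\Omega_J=\bigcap_{q\in J}(P\setminus qP)$. The set $P\setminus qP$ is empty if $q$ is invertible, and it equals $\bigsqcup_{i=1}^n s_1\cdots s_{i-1}\Omega_{\{s_i\}}$ if $q=s_1\cdots s_n$ is a product of atoms.
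\end{proof}

\section{Failure of reduction to generators}\label{sec:failure}

Theorem~\ref{thm:main} becomes false if neither (a) nor (b) is assumed, even for Artin monoids.

\begin{prop}
Reduction to atoms fails for the Artin monoid of type $\widetilde A_2$,
\[
P=\langle a,b,c\mid aba=bab,\ bcb=cbc,\ cac=aca\rangle^+.
\]
\end{prop}

\begin{proof}
Take $X_p=\C$ for all $p$, and take $\beta=0$ or $N\equiv1$. Every $T_p$ is then the identity, so $Z(J)$ is the sum of $(-1)^{|K|}$ over the sets $K\subset J$ that have a common right multiple. All proper subsets of $S=\{a,b,c\}$ have one. The set $S$ does not, since the Coxeter group is infinite. For $J\subset S$ of size $0,1,2,3$ we thus obtain
\[
Z(J)=1,\qquad 1-1,\qquad 1-2+1,\qquad 1-3+3,
\]
so \eqref{eq:atomic} holds. On the other hand, a common right multiple of $a$ and $bcb=b\vee c$ would be one of $S$. Hence $Z(\{a,bcb\})=1-1-1<0$, and \eqref{eq:full} fails.
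\end{proof}

We do not know whether the reduction fails for every Artin monoid that is not of type FC.

\end{document}
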